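\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\allowdisplaybreaks

\title{\bf Reachable spaces of one-dimensional parabolic systems
by transformation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the states which can be reached from zero by $L^2$ Dirichlet
or Neumann controls for the system
$\partial_tu=h^{-1}\partial_x(h\partial_xu)+B\partial_xu-Pu$ on an
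interval. Here $h(x)$ is a positive function, $B(x)$ and $P(x)$ are
complex matrices, and $h,h^{-1},B,P$ are only bounded and measurable.
For the heat equation the reachable space is a Bergman space on a
square, and its description for general variable coefficients has been
an open problem. We prove that the reachable space always lies in the
image of the Bergman space under a transformation operator, and that it
equals this image if and only if $h$ belongs to the Besov space
$B^{1/2}_{2,\infty}$. This gives the exact reachable space for all $h$
of bounded variation or of class $C^{1/2}$, with arbitrary $B$ and $P$.
For bounded holomorphic potentials of any size, it is the Bergman space
itself. When the smoothness of $h$ is exactly $\alpha<1/2$, the Bergman
space has to be replaced by a space lying between two Gevrey classes of
order $1/(1-2\alpha)$.
\end{abstract}

\section{Introduction and main results.}

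Let $T>0$ and $N\in\N$. We fix a real measurable function $h$ and two
complex matrix functions $B,P$ such that
$$
h_0^{-1}\le h\le h_0\quad\mbox{on }(-1,1),\qquad
B,P\in(L^\infty(-1,1))^{N\times N},
$$
where $h_0\ge1$ is a constant. For $\C^N$-valued functions we write
$$
Lu:=h^{-1}\partial_x(h\partial_xu)+B(x)\partial_xu-P(x)u,\qquad
u^{[0]}:=u,\quad u^{[1]}:=h\partial_xu .
$$
For $j\in\{0,1\}$ we consider the control system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tu=Lu, & -1<x<1,\ 0<t<T,\\
u^{[j]}(t,\pm1)=g_\pm(t), & 0<t<T,\\
u(0,x)=0, & -1<x<1.
\end{array}\right.
\end{equation}
Thus $j=0$ means Dirichlet controls and $j=1$ means Neumann controls.
If $g=(g_+,g_-)\in(C_0^\infty(0,T))^{2N}$, then $u$ is the usual
variational solution. The map $g\mapsto u$ extends continuously from
$(L^2(0,T))^{2N}$ to $(C([0,T]\times(-1,1)))^N$, as we check in
Section 2, and this defines the solution for $L^2$ controls.

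The following equations are included.
\\
{\bf (i) the heat equation with a potential:}
$$
\partial_tu=\partial_x^2u-P(x)u .
$$
{\bf (ii) heat conduction in a nonhomogeneous rod:}
$$
\rho(\xi)\partial_tu=\partial_\xi(a(\xi)\partial_\xi u),
$$
where $a,\rho$ are measurable and lie between positive constants. The
variable $x=\int\sqrt{\rho/a}\,d\xi$, followed by a translation and a
scaling, gives (\ref{sys}) with $h=\sqrt{a\rho}$.
\\
{\bf (iii) a convection--diffusion system with non-symmetric coupling:}
$$
\partial_tu_i=\partial_x^2u_i+\sum_{k=1}^N
\bigl(b_{ik}(x)\partial_xu_k-p_{ik}(x)u_k\bigr),\quad1\le i\le N.
$$

Our subject is the following question.
\\
{\bf Reachability problem.}
{\it Describe the space}
$$
\RR_j(T):=\{u(T,\cdot);\ u\mbox{ solves (\ref{sys}) with some }
g\in(L^2(0,T))^{2N}\}.
$$

The answer is known for the heat equation. Let
$$
D:=\{z\in\C;\ |\re z|+|\im z|<1\}.
$$
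By $\OO(D)$ we denote the holomorphic functions $D\to\C^N$ with the
topology of locally uniform convergence, and by $\OO(\overline D)$
those which are holomorphic near $\overline D$. We set
$$
X_j:=\{F\in\OO(D);\ F^{(j)}\in(L^2(D))^N\},\qquad
\|F\|_{X_j}:=\sum_{i=0}^j\|F^{(i)}\|_{L^2(D)} ,
$$
so that $X_0$ is the Bergman space. We identify a function in $\OO(D)$
with its restriction to $(-1,1)$. Then
\begin{equation}\label{HO}
\RR_j(T)=X_j\quad\mbox{for all $T>0$, if $L=\partial_x^2$}.
\end{equation}
For $j=0$ this is the theorem of Hartmann and Orsoni \cite{HO1}, which
we use without proof. The case $j=1$ follows from it, because
$\partial_xu$ solves the Dirichlet problem and the constants are
reachable by the null controllability of the heat equation \cite{FR}.

We pass from $\partial_x^2$ to $L$ by a transformation operator. In
Lemma \ref{Ltrans} we show that there is exactly one continuous linear
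operator $\TT:\OO(D)\to(C(-1,1))^N$ such that
\begin{equation}\label{inter}
L\TT F=\TT F'',\qquad(\TT F)(0)=F(0),\qquad(\TT F)^{[1]}(0)=F'(0),
\end{equation}
and that it is injective. Whenever we write $Lf$, it is understood that
$f$ and $f^{[1]}$ are locally absolutely continuous.

To measure the regularity of $h$, we put $I_+=(0,1)$, $I_-=(-1,0)$ and
$$
\omega_\pm(\delta):=\sup_{0<\eta\le\delta}
\|h(\cdot+\eta)-h\|_{L^2(I_\pm\cap(I_\pm-\eta))},\qquad0<\delta\le1 .
$$
Our main result reads as follows.

\begin{theorem}\label{Tmain}
Let $T>0$ and $j\in\{0,1\}$.
\\
{\bf (i)} We always have
$\ \TT\OO(\overline D)\subset\RR_j(T)\subset\TT X_j$.
\\
{\bf (ii)} The equality $\RR_j(T)=\TT X_j$ holds if and only if
\begin{equation}\label{H}
\omega_+(\delta)+\omega_-(\delta)=O(\delta^{1/2})
\quad\mbox{as }\delta\to0 .
\end{equation}
{\bf (iii)} Assume (\ref{H}). For $F\in X_j\setminus\{0\}$, consider
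the least norm of a control which reaches $\TT F$ in (\ref{sys}), and
the least norm of a control which reaches $F$ for the heat equation.
Their ratio lies between two positive constants independent of $F$ and
of $T\in(0,1]$.
\end{theorem}

Since $h$ is bounded, (\ref{H}) means that
$h\in B^{1/2}_{2,\infty}(-1,1)$. It holds if $h$ is of bounded
variation, or $h\in C^{1/2}[-1,1]$, or $h\in H^{1/2}(-1,1)$. It puts no
restriction on $B$ and $P$, so it always holds in the examples (i) and
(iii). In the example (ii) it concerns only the product $a\rho$.

For instance, let $B=P=0$, and let $h=1$ for $x<x_1$ and $h=h_1$ for
$x>x_1$, where $0\le x_1<1$. The reachable states of this two-layer rod
are exactly the functions
$$
f(x)=\left\{\begin{array}{ll}
F(x), & x\le x_1,\\[3pt]
\frac{h_1+1}{2h_1}F(x)+\frac{h_1-1}{2h_1}F(2x_1-x), & x>x_1,
\end{array}\right.\qquad F\in X_j .
$$
In general one can test a given function without computing $\TT$.

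\begin{corollary}\label{Ctest} (Intrinsic criterion).
Assume (\ref{H}). A function $f$ belongs to $\RR_j(T)$ if and only if
the following two conditions hold.
\\
{\bf (a)} All $L^kf$, $k\ge0$, are continuous on $(-1,1)$, and on each
compact subinterval $|L^kf|\le C^{k+1}(2k)!$ with some constant $C$.
\\
{\bf (b)} The series
\begin{equation}\label{series}
\sum_{k=0}^\infty\left((L^kf)(0)\frac{z^{2k}}{(2k)!}
+(L^kf)^{[1]}(0)\frac{z^{2k+1}}{(2k+1)!}\right)
\end{equation}
is the Taylor series at $0$ of a function in $X_j$.
\end{corollary}

The reachability problem goes back to Fattorini and Russell \cite{FR}.
They allowed variable coefficients, and gave a sufficient condition in
terms of the eigenfunction expansion of the target. For the heat
equation, Martin, Rosier and Rouchon \cite{MRR1} showed that reachable
states are holomorphic in $D$, and Dard\'e and Ervedoza \cite{DE}
showed that all elements of $\OO(\overline D)$ are reachable. The
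remaining gap was closed by Hartmann, Kellay and Tucsnak \cite{HKT},
Orsoni \cite{Or}, Kellay, Normand and Tucsnak \cite{KNT}, and finally
\cite{HO1}. See Glass \cite{Gl} for the cost of reaching a state.

For variable coefficients we know two exact descriptions by spaces of
holomorphic functions. Hartmann and Orsoni \cite{HO2} treated the
potential $x^2$. Ervedoza, Le Balc'h and Tucsnak \cite{ELT} proved, for
Neumann controls, that a small holomorphic potential does not change
the reachable space. Without smallness, Laurent and Rosier \cite{LR}
and Ervedoza and Tendani-Soler \cite{ET} proved for equations with
holomorphic lower-order terms that functions holomorphic in a larger
domain are reachable. These two works also cover small targets for
semilinear equations, which we do not discuss. For measurable
coefficients, null controllability was proved by Alessandrini and
Escauriaza \cite{AE} and by Martin, Rosier and Rouchon \cite{MRR2}. To
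our knowledge, no analogue of (\ref{HO}) was available even for a
general bounded holomorphic potential, or for any potential which is
not analytic.

Our starting point is an idea of Imanuvilov and Yamamoto \cite{IY}, who
studied inverse coefficient problems. They identify one solution with
the transform of another solution through the Cauchy data at a single
point. This needs neither a boundary condition at the far end nor any
spectral information, and so it applies to non-symmetric systems. We
put that point at the center of the interval and leave both ends free.
The traces of the transformed solution then serve as the controls.

Volterra transformations have been applied to parabolic equations by
Colton \cite{Co}, and to their control by Seidman \cite{Se} and in the
backstepping method \cite{SK}. The description of a transformation
operator by generalized Taylor coefficients as in (\ref{series}) is
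found in Campos, Kravchenko and Torba \cite{CKT}, and such coefficients
also underlie \cite{MRR2}. For smooth coefficients, the classical
Volterra operator leads quickly from (\ref{HO}) to
$\RR_j(T)=\TT X_j$. Its construction, however, requires a derivative of
$h$ (see e.g.\ Delgado and \c{C}etinkaya \cite{DC}). For measurable $h$
the kernel is only an analytic functional, and our main task is to
decide when the transformed traces are square integrable.

The theorem also covers a single control. In the next statement the
coefficients are given on $(0,1)$, and $\TT$ corresponds to the even
extensions of $h,P$ and the odd extension of $B$.

\begin{corollary}\label{Cone} (Control at one end).
Consider $\partial_tu=Lu$ on $(0,1)$ with zero initial value, an $L^2$
control $u^{[j]}(\cdot,1)$, and $u(\cdot,0)=0$ (respectively
$u^{[1]}(\cdot,0)=0$). The reachable space equals
$$
\{\TT F|_{(0,1)};\ F\in X_j\mbox{ is odd (respectively even)}\}
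$$
if and only if $\omega_+(\delta)=O(\delta^{1/2})$.
\end{corollary}

Next we ask when the operator $\TT$ can be dropped from the answer.

\begin{theorem}\label{Thol}
Let $T>0$ and $j\in\{0,1\}$.
\\
{\bf (i)} Let $h$ be Lipschitz continuous and $B_1:=(h'/h)I+B$. Assume
that $B_1$ and $P$ extend holomorphically to $D$, and that $B_1'$ and
$P$ are bounded in $D$. Then $\RR_j(T)=X_j$.
\\
{\bf (ii)} Let $h=1$ and $B=0$. If $\RR_j(T)\subset\OO(D)$, then $P$
extends holomorphically to $D$.
\end{theorem}

Part (i) contains the potential of \cite{HO2} on a bounded interval,
and removes the smallness of the potential required in \cite{ELT}.
Part (ii) shows that for a potential which is not holomorphic in $D$,
no space of holomorphic functions on $D$ can be the answer.

Finally we turn to coefficients which violate (\ref{H}). For $\sigma>1$
and $R>0$ we define the Gevrey class
$$
\GG^\sigma_R:=\Bigl\{F\in\OO(D);\
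\sup_{n\ge0}\sup_{z\in D}\frac{|F^{(n)}(z)|}{R^n(n!)^\sigma}<\infty
\Bigr\}.
$$

\begin{theorem}\label{Tgev}
Let $T>0$, $j\in\{0,1\}$, $0<\alpha<\frac12$ and
$\sigma=\frac1{1-2\alpha}$.
\\
{\bf (i)} If $\omega_\pm(\delta)\le C\delta^\alpha$ for both signs and
$0<\delta\le1$, then $\TT\GG^\sigma_R\subset\RR_j(T)$ for all
sufficiently small $R$.
\\
{\bf (ii)} If $\omega_\pm(\delta)\ge c\delta^\alpha$ for both signs and
$0<\delta\le1$, with $c>0$, then $\RR_j(T)\subset\TT\GG^\sigma_R$ for
all sufficiently large $R$.
\end{theorem}

{\bf Remark on H\"older coefficients.}
{\it Let $h(x)=M+\sum_{n\ge1}2^{-\alpha n}\cos(2^n\pi x)$ with a large
constant $M$. Then $h\in C^\alpha[-1,1]$, and Parseval's identity with
the shifts $\eta=2^{-n}$ gives $\omega_\pm(\delta)\ge c\delta^\alpha$.
Hence both parts of Theorem \ref{Tgev} apply. In particular, $1/2$ is
the least H\"older exponent which guarantees $\RR_j(T)=\TT X_j$, and
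the order $\sigma$ is optimal in both inclusions.}

\medskip

The rest of the paper has four sections. Section \ref{two} constructs
the transformation operator and proves Theorem \ref{Tmain} and its
corollaries. Theorem \ref{Thol} is proved in Section \ref{three}, and
Theorem \ref{Tgev} in Section \ref{four}. Section \ref{five} contains
some final comments.

\section{Proof of Theorem \ref{Tmain}.}\label{two}

The letters $C$ and $c$ denote positive constants which depend only on
$h,B,P$ and on the parameters shown as subscripts. We write
$A\asymp A'$ if $cA'\le A\le CA'$.

Let $\la\in\C$ with $|\la|\ge1$. To a solution $w$ of $Lw=\la^2w$ on
$[-1,1]$ we associate
$$
U=(U_0,U_1):=(w,\ \la^{-1}w^{[1]}),\qquad
J:=\re\langle U_0,U_1\rangle_{\C^N}.
$$
The equation takes the form
\begin{equation}\label{first}
U_0'=\la h^{-1}U_1,\qquad U_1'=\la hU_0+Z,
\end{equation}
where $Z:=-BU_1+\la^{-1}hPU_0$ satisfies $|Z|\le C|U|$. For a function
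$k$ with values in $[h_0^{-1},h_0]$ we set
$\EE_k:=k|U_0|^2+k^{-1}|U_1|^2$. Then $\EE_k\asymp|U|^2$ and
$2|J|\le\EE_k$.

We begin with the transformation operator.

\begin{lemma}\label{Ltrans}
There exists a unique continuous linear operator
$\TT:\OO(D)\to(C(-1,1))^N$ satisfying (\ref{inter}). If $f=\TT F$, then
(\ref{series}) is the Taylor series of $F$. In particular $\TT$ is
injective.
\end{lemma}

{\bf Proof.}
We use an approximate energy, as in Colombini, De Giorgi and Spagnolo
\cite{CDS}. If $k$ is smooth, then (\ref{first}) gives
$$
|\EE_k'-4(\re\la)J|\le C(|\la||h-k|+|k'|+1)\EE_k .
$$
Given $\ep>0$, we choose $k$ with $\|h-k\|_{L^1}$ sufficiently small.
By Gronwall's inequality,
\begin{equation}\label{type}
|U(x)|\le C_\ep e^{|x||\re\la|+\ep|\la|}|U(0)|,\qquad|x|\le1 .
\end{equation}

For $\la\in\C$, let $E(x,\la)$ be the $N\times N$ matrix solution of
$$
LE=\la^2E,\qquad E(0,\la)=I,\qquad E^{[1]}(0,\la)=\la I .
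$$
It is entire in $\la$, and
$\|E(x,\la)\|\le C_\ep e^{|x||\re\la|+\ep|\la|}$ by (\ref{type}). We
apply P\'olya's theorem on the Borel transform (Boas \cite{Bo},
Chapter 5). It says that the integrals
$$
\mathcal K(x,z):=\int_0^{\infty e^{i\theta}}e^{-\la z}E(x,\la)\,d\la,
\qquad\re(e^{i\theta}z)>|x||\cos\theta|,
$$
define one holomorphic function of $z\in\C\setminus[-|x|,|x|]$, and
that $E(x,\la)=\frac1{2\pi i}\oint\mathcal K(x,z)e^{\la z}dz$ along
any contour which encircles this segment once. The function
$\mathcal K$ is continuous in $(x,z)$ by dominated convergence. Taking
the contour in $D$, we define
$$
(\TT F)(x):=\frac1{2\pi i}\oint\mathcal K(x,z)F(z)\,dz .
$$
This operator is continuous from $\OO(D)$ to $(C(-1,1))^N$. It
satisfies (\ref{inter}) when $F(z)=e^{\la z}p$ with $p\in\C^N$. By
Runge's theorem such functions span a dense subspace of $\OO(D)$. The
solution of a linear Cauchy problem depends continuously on the data
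and on the right-hand side, so (\ref{inter}) holds for every $F$.

Conversely, (\ref{inter}) determines $\TT$ on exponentials, which gives
the uniqueness. The last assertions follow from
$L^k\TT F=\TT F^{(2k)}$.
$\blacksquare$

\medskip

By (\ref{first}) we have $J'=(\re\la)\EE_h+\re\langle U_0,Z\rangle$.
Hence there is a constant $C_0\ge1$ such that
\begin{equation}\label{flux}
J'\ge(\re\la-C_0)\EE_h\ge2(\re\la-C_0)|J|\qquad\mbox{if }\re\la\ge C_0 .
\end{equation}
We set
$$
\Sigma:=\{\la\in\C;\ |\arg\la|\le\pi/3,\ |\la|\ge4C_0\},\qquad
d(x):=1-|x| .
$$
Note that $\re\la-C_0\ge|\la|/4$ in $\Sigma$.

\begin{lemma}\label{Ldecay}
Let $\la\in\Sigma$ and $j\in\{0,1\}$. Every solution of (\ref{first})
satisfies
$$
|U(x)|\le Ce^{-d(x)\re\la}\bigl(|U_j(1)|+|U_j(-1)|\bigr),\qquad|x|\le1 .
$$
\end{lemma}

{\bf Proof.}
Let $[x_1,x_2]\subset[-1,1]$ be an interval of length $1/|\la|$ which
contains $x$. Since $|U'|\le C|\la||U|$, all values of $|U|$ on it are
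comparable. Thus (\ref{flux}) gives
\begin{equation}\label{local}
|U(x)|^2\le C(J(x_2)-J(x_1)).
\end{equation}
Put $M:=|U(1)|+|U(-1)|$. Since $J$ is nondecreasing, (\ref{local}) with
$x=\pm1$ yields
$$
M^2\le C(J(1)-J(-1))\le CM\bigl(|U_j(1)|+|U_j(-1)|\bigr).
$$
If $J(y)\ge0$, we integrate (\ref{flux}) over $(y,1)$, and if $J(y)<0$,
over $(-1,y)$. In both cases we find
$|J(y)|\le M^2e^{-2(\re\la-C_0)d(y)}$. It remains to insert this bound
with $y=x_1,x_2$ into (\ref{local}).
$\blacksquare$

\medskip

By Lemma \ref{Ldecay}, for $\la\in\Sigma$ the equation $Lw=\la^2w$ has
exactly one solution with prescribed values $w^{[j]}(\pm1)$, and this
solution is holomorphic in $\la$.

We fix a large number $\gamma>16C_0^2$. For $\re s\ge\gamma$ we write
$\la=\sqrt s$, so that $\la\in\Sigma$ and $|\arg\la|<\pi/4$. Let
$L^2_\gamma$ be the space of all $g$ with
$e^{-\gamma t}g\in(L^2(0,\infty))^{2N}$, and let $\widehat g$ be the
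Laplace transform. Controls on $(0,T)$ are extended by zero. If
$g\in(C_0^\infty(0,\infty))^{2N}$, the variational solution grows at
most exponentially and is given by
\begin{equation}\label{laplace}
u(t,x)=\frac1{2\pi i}\int_{\re s=\gamma}e^{st}\widehat u(s,x)\,ds,
\qquad L\widehat u=s\widehat u,\quad
\widehat u^{[j]}(s,\pm1)=\widehat g_\pm(s).
\end{equation}
Lemma \ref{Ldecay} gives
$$
|\widehat u(s,x)|+|\la|^{-1}|\widehat u^{[1]}(s,x)|
\le C|\la|^{-j}e^{-d(x)\re\la}|\widehat g(s)| .
$$
Moreover
$\int_{\re s=\gamma}|\la|^{2n}e^{-2d\re\la}|ds|\le C_nd^{-2n-2}$ for
$n\ge0$ and $0<d\le1$. By the Cauchy--Schwarz inequality and
Plancherel's theorem, we obtain
\begin{equation}\label{point}
d(x)|u(t,x)|+d(x)^{2-j}|u^{[1]}(t,x)|+d(x)^{3-j}|Lu(t,x)|
\le Ce^{\gamma t}\|g\|_{L^2_\gamma}.
\end{equation}
This justifies the definition of the solution in Section 1. By density,
(\ref{laplace}) and (\ref{point}) hold for all $g\in L^2_\gamma$, and
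$u(T,\cdot)$ depends only on $g|_{(0,T)}$.

Now we compare (\ref{sys}) with the heat equation on an interval
$(-\ell,\ell)$, where $1\le\ell\le2$:
\begin{equation}\label{free}
\partial_tv=\partial_x^2v,\qquad
\partial_x^jv(t,\pm\ell)=g^0_\pm(t),\qquad v(0,\cdot)=0 .
\end{equation}
Let $\la\in\Sigma$ and $b=(b_+,b_-)\in\C^{2N}$. The solution of
$\phi''=\la^2\phi$ with $\phi^{(j)}(\pm\ell)=b_\pm$ is
\begin{equation}\label{phi}
\phi(z)=e^{\la z}p_++e^{-\la z}p_-,\qquad
|p_+|+|p_-|\asymp|\la|^{-j}e^{-\ell\re\la}|b| .
\end{equation}
The function $w=\TT\phi$ solves $Lw=\la^2w$ with
$U(0)=(p_++p_-,\,p_+-p_-)$. We define a $2N\times2N$ matrix,
holomorphic in $\la$, by
$$
\Theta_\ell(\la)b:=\bigl(w^{[j]}(1),w^{[j]}(-1)\bigr).
$$
By (\ref{phi}), for $b\ne0$ we have
\begin{equation}\label{ratio}
\frac{|\Theta_\ell(\la)b|}{|b|}\asymp
e^{-\ell\re\la}\,\frac{|U_j(1)|+|U_j(-1)|}{|U(0)|}.
\end{equation}
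In particular, Lemma \ref{Ldecay} with $x=0$ shows that $\Theta_1$ is
invertible and
\begin{equation}\label{inv}
\|\Theta_1(\la)^{-1}\|\le C,\qquad\la\in\Sigma .
\end{equation}

\begin{lemma}\label{Ltraj}
Let $u$ and $v$ denote the solutions of (\ref{sys}) and (\ref{free}).
\\
{\bf (a)} Let $\ell=1$. For each $g\in(L^2(0,T))^{2N}$ there is $g^0$
with $\widehat{g^0}=\Theta_1^{-1}\widehat g$. It satisfies
$\|g^0\|_{L^2(0,T)}\le Ce^{\gamma T}\|g\|_{L^2(0,T)}$ and
$u(T,\cdot)=\TT v(T,\cdot)$.
\\
{\bf (b)} Assume that $M_\ell:=\sup_\Sigma\|\Theta_\ell\|<\infty$. For
each $g^0\in(L^2(0,T))^{2N}$ there is $g$ such that
$\|g\|_{L^2(0,T)}\le M_\ell e^{\gamma T}\|g^0\|_{L^2(0,T)}$ and
$u(T,\cdot)=\TT v(T,\cdot)$.
\end{lemma}

{\bf Proof.}
By the Paley--Wiener theorem, multiplying Laplace transforms by a
bounded holomorphic matrix on $\{\re s>\gamma\}$ is a bounded operator
on $L^2_\gamma$, whose norm is at most the supremum of the matrix. In
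both cases we therefore obtain $g,g^0\in L^2_\gamma$ with
$\widehat g=\Theta_\ell\widehat{g^0}$ and with the stated bounds.

The function $\TT\widehat v(s,\cdot)$ solves $Lw=sw$ with boundary
values $\Theta_\ell\widehat{g^0}=\widehat g$, so it equals
$\widehat u(s,\cdot)$. Since $|\im\la|\le\re\la$ for $\re s=\gamma$,
formula (\ref{phi}) gives
\begin{equation}\label{vhat}
|\partial_z^n\widehat v(s,z)|\le
C|\la|^ne^{-(\ell-|\re z|-|\im z|)\re\la}\,|\widehat{g^0}(s)|,
\qquad n\ge0,\ z\in\C .
\end{equation}
Hence the inversion integral for $v(t,\cdot)$ converges in $\OO(D)$.
Applying $\TT$ under this integral, we get
$\TT v(t,\cdot)=u(t,\cdot)$.
$\blacksquare$

\medskip

It remains to find the size of $\Theta_\ell$. For $r\ge1$ we define
$$
\Xi_\pm(r):=\inf_{k\in H^1(I_\pm)}\int_{I_\pm}
\bigl(r|h-k|^2+r^{-1}|k'|^2\bigr)dx .
$$
The $K$-functional of the pair $(L^2,H^1)$ on an interval is equivalent
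to the $L^2$ modulus of continuity (DeVore and Lorentz \cite{DL},
Chapter 6, Theorem 2.4). This means that
\begin{equation}\label{Kfun}
\Xi_\pm(r)\asymp r\,\omega_\pm(1/r)^2 .
\end{equation}
Thus $\Xi_\pm(r)=o(r)$ as $r\to\infty$ for every $h$, and (\ref{H})
holds if and only if $\Xi_+$ and $\Xi_-$ are bounded. The next lemma is
the central step.

\begin{lemma}\label{Lkey}
Let $U$ solve (\ref{first}), and fix one of the signs $\pm$.
\\
{\bf (a)} If $\la=r\ge4C_0$ is real and $\pm J(0)\ge0$, then
$$
c\,e^{r+c\,\Xi_\pm(r)}|U(0)|\le|U(\pm1)|\le
Ce^{r+C\Xi_\pm(r)}|U(0)| .
$$
{\bf (b)} If $\la\in\Sigma$, then for arbitrary $U(0)$ we have
$$
|U(\pm1)|\le Ce^{\re\la+C\Xi_\pm(|\la|)}|U(0)| .
$$
\end{lemma}

We postpone its proof and first deduce Theorem \ref{Tmain}. By
(\ref{ratio}) and Lemma \ref{Lkey} (b),
\begin{equation}\label{Mell}
M_\ell\le C\sup_{r\ge1}
\exp\Bigl(C\Xi_+(r)+C\Xi_-(r)-\frac{(\ell-1)r}2\Bigr).
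\end{equation}

Lemma \ref{Ltraj} (a) and (\ref{HO}) give $\RR_j(T)\subset\TT X_j$.
The map $g^0\mapsto v(T,\cdot)$ is continuous into $\OO(D)$ by
(\ref{vhat}), hence into $X_j$ by the closed graph theorem. Therefore
$$
S:(L^2(0,T))^{2N}\to X_j,\qquad Sg:=\TT^{-1}u(T,\cdot),
$$
is a bounded operator.

Let $F\in\OO(\overline D)$. We choose $\ell>1$ so that $F$ is
holomorphic near $\ell\overline D$. By (\ref{HO}) and scaling, we have
$F=v(T,\cdot)$ for a solution of (\ref{free}). Since $\Xi_\pm(r)=o(r)$,
estimate (\ref{Mell}) gives $M_\ell<\infty$. By Lemma \ref{Ltraj} (b),
$\TT F$ is reachable. This proves (i).

If (\ref{H}) holds, then $M_1<\infty$ by (\ref{Mell}). Now (\ref{HO})
and Lemma \ref{Ltraj} (b) give $\TT X_j\subset\RR_j(T)$. The two norm
estimates in Lemma \ref{Ltraj} and the injectivity of $\TT$ give (iii).

Conversely, assume that $\RR_j(T)=\TT X_j$, that is, $S$ is onto. Let
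$r\ge4C_0$ and $F(z)=e^{\pm rz}p$ with $|p|=1$. We have
$$
\int_D|e^{\pm rz}|^2=\int_{-1}^12(1-|x|)e^{2rx}dx\le\frac{e^{2r}}{2r^2},
$$
and so $\|F\|_{X_j}\le Cr^{j-1}e^r$. By the open mapping theorem,
$w:=\TT F$ is reached by a control of norm at most $C_Tr^{j-1}e^r$. The
function $w$ solves $Lw=r^2w$ with $U(0)=(p,\pm p)$. We apply
(\ref{point}) at $t=T$ and $x=\pm(1-1/r)$, and obtain
$$
|U(x)|\le r^{-2}|Lw(x)|+r^{-1}|w^{[1]}(x)|\le C_Te^r .
$$
Since $|U'|\le Cr|U|$, it follows that $|U(\pm1)|\le C_Te^r$. By the
lower bound in Lemma \ref{Lkey} (a), the functions $\Xi_\pm$ are
bounded. Hence (\ref{H}) holds, and Theorem \ref{Tmain} is proved.
$\blacksquare$

\medskip

{\bf Proof of Lemma \ref{Lkey}.}
The substitution $x\mapsto-x$, $U_1\mapsto-U_1$ exchanges the two
signs, so we treat the sign $+$. All norms below are in $L^2(0,1)$.

(a) We may assume that $U(0)\ne0$. Let $m$ solve the scalar Riccati
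equation
\begin{equation}\label{ric}
m'=r\,\frac{m^2-h^2}h\quad\mbox{on }(0,1),\qquad m(1)=1 .
\end{equation}
We have $m'>0$ where $m>h_0$, and $m'<0$ where $0<m<h_0^{-1}$. As the
equation is solved from right to left, $m$ exists on $[0,1]$ and stays
in $[h_0^{-1},h_0]$. By (\ref{first}) and (\ref{ric}), the vector
$W:=mU_0+U_1$ satisfies
$$
W'=r\,\frac mh\,W+Z .
$$
By (\ref{flux}) we have $J\ge0$ on $[0,1]$, and therefore
$$
|W|^2=m^2|U_0|^2+|U_1|^2+2mJ\asymp|U|^2 .
$$
Thus $|(\log|W|)'-rm/h|\le C$. On the other hand,
$(\log m)'=r(m/h-h/m)$, and $\log m$ is bounded. Consequently
\begin{align}
\log\frac{|U(1)|}{|U(0)|}
&=r\int_0^1\frac mh\,dx+O(1)
=\frac r2\int_0^1\Bigl(\frac mh+\frac hm\Bigr)dx+O(1)\nonumber\\
&=r+\frac r2\int_0^1\frac{(m-h)^2}{mh}\,dx+O(1),\label{excess}
\end{align}
where the terms $O(1)$ are bounded independently of $r$ and $U(0)$. It
is therefore enough to prove that
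\begin{equation}\label{twosided}
c\,\Xi_+(r)\le r\|m-h\|^2\le C(1+\Xi_+(r)).
\end{equation}

Since $|m'|\le Cr|m-h|$, the choice $k=m$ in the definition of $\Xi_+$
gives the first inequality. For the second, let $k\in H^1(0,1)$ be
real. Truncating $k$ to $[h_0^{-1},h_0]$ increases neither $|h-k|$ nor
$|k'|$, so we assume that $k$ has values in this interval. The
difference $y:=m-k$ satisfies
$$
y'=r\mu\,(y+k-h)-k',\qquad\mu:=\frac{m+h}h\in[1,1+h_0^2].
$$
We multiply by $y$ and integrate. As $|y|\le h_0$, we find
$$
r\|y\|^2\le C+Cr\|y\|\,\|k-h\|+\|y\|\,\|k'\| .
$$
Hence $r\|y\|^2\le C(1+r\|k-h\|^2+r^{-1}\|k'\|^2)$. The same bound
follows for $r\|m-h\|^2$, because $m-h=y+(k-h)$. Taking the infimum
over $k$, we obtain (\ref{twosided}).

(b) For $n\in\{1,2\}$ and $p\in\C^N$, let $U$ be the solution with
$U(0)=(p,np)$. We define an $N\times N$ matrix, holomorphic in the
half-plane $\{\re\la>C_0\}$, by
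$$
A_n(\la)p:=e^{C_0-\la}\bigl(U_0(1)+U_1(1)\bigr).
$$
By (\ref{flux}) we have $J(1)\ge e^{2(\re\la-C_0)}|p|^2$. Since
$|U_0+U_1|^2=|U|^2+2J$, it follows that
\begin{equation}\label{sing}
|A_n(\la)p|\ge|p|,\qquad|U(1)|\le e^{\re\la}|A_n(\la)p| .
\end{equation}
All singular values of $A_n(\la)$ are thus at least $1$. Hence
$\psi:=\log|\det A_n|$ is a nonnegative harmonic function in the
half-plane, and $\log\|A_n\|\le\psi$.

If $\la\in\Sigma$, then $\la$ and $|\la|$ are at distance at most
$|\la|$ from each other, and at least $|\la|/4$ from the boundary of
the half-plane. Harnack's inequality and part (a) give
$$
\log\|A_n(\la)\|\le\psi(\la)\le C\psi(|\la|)
\le CN\log\|A_n(|\la|)\|\le C(1+\Xi_+(|\la|)).
$$
By (\ref{sing}), this proves (b) for the initial values $(p,p)$ and
$(p,2p)$. Every $U(0)$ is a sum of two such vectors with norms at most
$C|U(0)|$, and the lemma follows.
$\blacksquare$

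\medskip

{\bf Proof of Corollary \ref{Ctest}.}
Let $f=\TT F$ with $F\in X_j$. Then (b) holds by Lemma \ref{Ltrans}.
Condition (a) follows from $L^kf=\TT F^{(2k)}$, the continuity of $\TT$
and Cauchy's inequalities.

Conversely, let $f$ satisfy (a) and (b), and let $F\in X_j$ be the
function in (b). Then $w:=f-\TT F$ satisfies (a). Let $Y$ be the set of
points in $(-1,1)$ at which $L^kw$ and $(L^kw)^{[1]}$ vanish for all
$k$. It is relatively closed and contains $0$. If
$\varphi(x_0)=\varphi^{[1]}(x_0)=0$, then variation of constants gives
$$
|\varphi(x)|\le C\Bigl|\int_{x_0}^x|x-y|\,|L\varphi(y)|\,dy\Bigr| .
$$
For $x_0\in Y$ we iterate this inequality and obtain
$$
|w(x)|\le\frac{C^k|x-x_0|^{2k}}{(2k)!}\sup|L^kw| ,
$$
where the supremum is taken between $x_0$ and $x$. By (a), the
right-hand side tends to $0$ as $k\to\infty$ if $x$ is close to $x_0$.
So $Y$ is also open, and $f=\TT F$. Theorem \ref{Tmain} (ii) finishes
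the proof.
$\blacksquare$

\medskip

{\bf Proof of Corollary \ref{Cone}.}
For the extended coefficients, both $L$ and $\TT$ commute with the
reflection $x\mapsto-x$. The solutions on $(0,1)$ are the restrictions
of the odd (respectively even) solutions of (\ref{sys}). The odd and
even parts of any solution of (\ref{sys}) are again solutions with
$L^2$ controls. Hence the sufficiency follows from Theorem
\ref{Tmain} (ii). For the necessity we repeat the open mapping argument
in the subspace of odd (respectively even) functions, with
$F(z)=p\sinh rz$ (respectively $p\cosh rz$). Then $J(0)=0$, so Lemma
\ref{Lkey} (a) applies.
$\blacksquare$

\section{Proof of Theorem \ref{Thol}}\label{three}

(i) Since $h$ is Lipschitz continuous, (\ref{H}) holds. By Theorem
\ref{Tmain} it suffices to show that $\TT X_j=X_j$.

We have $L=\partial_x^2+B_1\partial_x-P$. Let $G$ solve
$G'=-\frac12B_1G$ in $D$ with $G(0)=I$. The matrices $G$, $G^{-1}$,
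$G'$ and $G''$ are holomorphic and bounded in $D$, and
$$
G^{-1}LG=\partial_x^2-Q,\qquad Q:=G^{-1}(PG-G''-B_1G').
$$
In particular $Q$ is holomorphic and bounded in $D$.

We now construct the classical kernel (Marchenko \cite{Ma}, Chapter 1)
in the complex domain. The open set
$\Omega:=\{(\xi,\eta);\ \xi,\eta,\xi+\eta\in D\}$ is invariant under
$(\xi,\eta)\mapsto(t_1\xi,t_2\eta)$ for $t_1,t_2\in[0,1]$, because $D$
is convex. In $\Omega$ we consider the equation
$$
H(\xi,\eta)=\frac12\int_0^\xi Q(\xi')\,d\xi'
+\int_0^\xi\!\!\int_0^\eta Q(\xi'+\eta')H(\xi',\eta')\,d\eta'd\xi' ,
$$
with integration along segments. The $n$-th term of its Neumann series
is bounded by $C^{n+1}|\xi\eta|^n/(n!)^2$. So there is a bounded
holomorphic solution $H$, and the equation shows that its first
derivatives are bounded. The kernel
$K(z,y):=H(\frac{z+y}2,\frac{z-y}2)$ solves the Goursat problem
$$
\partial_z^2K-\partial_y^2K=Q(z)K,\qquad
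2\frac d{dz}K(z,z)=Q(z),\qquad K(z,-z)=0 .
$$
For $F\in\OO(D)$ we set $(KF)(z):=\int_{-z}^zK(z,y)F(y)\,dy$. Then
\begin{equation}\label{Kder}
(KF)'(z)=K(z,z)F(z)+\int_{-z}^z\partial_zK(z,y)F(y)\,dy .
\end{equation}
One more differentiation and two integrations by parts give
\begin{equation}\label{Kint}
(\partial_z^2-Q)(I+K)F=(I+K)F'',\qquad(KF)(0)=(KF)'(0)=0 .
\end{equation}

We claim that $I+K$ is an automorphism of $X_0$ and of $X_1$. First,
\begin{equation}\label{dil}
\|F(t\,\cdot)\|_{L^2(D)}\le C\|F\|_{L^2(D)},\qquad-1\le t\le1 .
\end{equation}
For $|t|\ge\frac12$ this is a change of variables, and for
$|t|\le\frac12$ it follows from the mean value property. Next, for
fixed $z\in D$, the functions
$\varphi_n(t):=|K^nF(tz)|+|K^nF(-tz)|$ satisfy
$\varphi_{n+1}(t)\le C\int_0^t\varphi_n$ on $[0,1]$. Hence
$$
|K^nF(z)|\le\frac{C^n}{(n-1)!}\int_{-1}^1|F(tz)|\,dt,\qquad n\ge1 .
$$
By (\ref{dil}) and Minkowski's inequality, the Neumann series of
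$(I+K)^{-1}$ converges in the operator norm of $X_0$. By (\ref{Kder})
and (\ref{dil}), the operator $K$ maps $X_0$ boundedly into $X_1$.
These two facts prove the claim.

It remains to adjust the Cauchy data. Let $F_e$ and $F_o$ be the even
and odd parts of $F$, and put
$$
(\Lambda F)(z):=F_e(z)+h(0)^{-1}F_o(z)-G'(0)\int_0^zF_e(y)\,dy .
$$
The operator $\Lambda$ commutes with $\partial_z^2$. It is an
automorphism of $X_j$, since it is bounded by (\ref{dil}) and is
triangular with respect to the splitting into even and odd functions.
By (\ref{Kint}), the function $w=G(I+K)\Lambda F$ satisfies
$$
Lw=G(I+K)\Lambda F'',\qquad w(0)=F(0),\qquad h(0)w'(0)=F'(0).
$$
The uniqueness in Lemma \ref{Ltrans} yields $\TT=G(I+K)\Lambda$. Each
of the three factors is an automorphism of $X_j$, so $\TT X_j=X_j$.

(ii) By Theorem \ref{Tmain} (i), the functions $\TT(p_0+zp_1)$ with
$p_0,p_1\in\C^N$ are reachable. They are all the solutions of
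$w''=Pw$, and by assumption they extend holomorphically to $D$. So does
the fundamental matrix $\Phi$ of the system
$$
\Phi'=\begin{pmatrix}0&I\\P&0\end{pmatrix}\Phi,\qquad\Phi(0)=I .
$$
By Liouville's formula, $\det\Phi=1$ on $(-1,1)$, and hence in $D$.
Therefore $\Phi'\Phi^{-1}$ is holomorphic in $D$, and its lower left
block extends $P$.
$\blacksquare$

\section{Proof of Theorem \ref{Tgev}}\label{four}

In this section the constants may also depend on $T$ and $\alpha$. We
set
$$
\nu:=1-2\alpha=\frac1\sigma,\qquad
\kappa:=\frac\nu{1-\nu}=\frac1{\sigma-1}.
$$

(i) By (\ref{Kfun}) we have $\Xi_\pm(r)\le Cr^\nu$. We first estimate
the cost of a target which is holomorphic in a slightly larger square.
Let $0<\ep\le1$, let $V$ be holomorphic and bounded in $(1+\ep)D$, and
put $\ell=1+\ep/2$. By (\ref{Mell}),
$$
M_\ell\le C\sup_{r\ge1}e^{Cr^\nu-\ep r/4}\le Ce^{C_1\ep^{-\kappa}} .
$$
We rescale (\ref{free}) to $(-1,1)$, which changes the time $T$ into
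$T/\ell^2\ge T/4$, and use controls which act only during the last
$T/4$ units of time. By (\ref{HO}), the open mapping theorem and
Cauchy's inequality for $V'$, the state $V$ is reached in (\ref{free})
with $\|g^0\|_{L^2(0,T)}\le C\ep^{-1}\sup|V|$. Lemma \ref{Ltraj} (b)
then provides a control $g$ such that
\begin{equation}\label{cost}
Sg=V,\qquad\|g\|_{L^2(0,T)}\le
C\ep^{-1}e^{C_1\ep^{-\kappa}}\sup_{(1+\ep)D}|V| .
\end{equation}

Now let $R\le\frac12$ and $F\in\GG^\sigma_R$. We may assume that
$|F^{(n)}|\le R^n(n!)^\sigma$ in $D$. For $i\ge0$ we put
$\ep_i:=2^{-i}$ and $n_i:=\lfloor(2R\ep_i)^{-\kappa}\rfloor\ge1$. Then
\begin{equation}\label{terms}
\sup_D|F^{(n)}|\,\frac{\ep_i^n}{n!}\le(R\ep_in^{1/\kappa})^n\le2^{-n},
\qquad1\le n\le n_i .
\end{equation}
For $z\in(1+\ep_i)D$ we set $z_i:=z/(1+\ep_i)\in D$ and
$$
F_i(z):=\sum_{n<n_i}F^{(n)}(z_i)\frac{(z-z_i)^n}{n!} .
$$
Since $|z-z_i|\le\ep_i$, the function $F_i$ is holomorphic and bounded
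in $(1+\ep_i)D$. We use the identity
\begin{equation}\label{center}
\frac d{d\zeta}\sum_{n<n_i}F^{(n)}(\zeta)\frac{(z-\zeta)^n}{n!}
=F^{(n_i)}(\zeta)\frac{(z-\zeta)^{n_i-1}}{(n_i-1)!}.
\end{equation}
If $z\in D$, we integrate it from $z_i$ to $z$ and get
$|F(z)-F_i(z)|\le2^{-n_i}$ by (\ref{terms}).

If $z\in(1+\ep_{i+1})D$, we integrate (\ref{center}) from $z_i$ to
$z_{i+1}$. This shows that moving the center in $F_i(z)$ to $z_{i+1}$
changes the sum by at most $2^{-n_i}$. The remaining terms of
$F_{i+1}(z)$ have indices $n_i\le n<n_{i+1}$, and are bounded by
$2^{-n}$ according to (\ref{terms}) with $i+1$. Hence
$$
|F_{i+1}-F_i|\le3\cdot2^{-n_i}\quad\mbox{in }(1+\ep_{i+1})D .
$$
By (\ref{cost}) there are controls $g_i$ with $Sg_0=F_0$,
$Sg_{i+1}=F_{i+1}-F_i$ and
$$
\|g_{i+1}\|_{L^2(0,T)}\le
C2^i\exp\Bigl(\bigl(2^\kappa C_1-(2R)^{-\kappa}\log2\bigr)2^{\kappa i}\Bigr).
$$
If $R$ is small, the series $g=\sum_ig_i$ converges in $L^2$. Since $S$
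is bounded and $F_i\to F$ uniformly in $D$, we have $Sg=F$. Thus
$\TT F\in\RR_j(T)$.

(ii) Now $\Xi_\pm(r)\ge cr^\nu$ for both signs. Let $\la=r\ge4C_0$ be
real. Every solution of (\ref{first}) has $J(0)\ge0$ or $J(0)\le0$. So
Lemma \ref{Lkey} (a), followed by Lemma \ref{Ldecay} at $x=\pm1$, gives
$$
|U(0)|\le Ce^{-r-c_1r^\nu}\bigl(|U_j(1)|+|U_j(-1)|\bigr)
$$
with some $c_1>0$. By (\ref{ratio}) this means that
$\|\Theta_1(r)^{-1}\|\le Ce^{-c_1r^\nu}$.

In each of the two halves $\Sigma\cap\{\pm\im\la>0\}$, the function
$$
\log\|\Theta_1(\la)^{-1}\|
+c_1|\la|^\nu\sin\Bigl(\nu\Bigl(\frac\pi3-|\arg\la|\Bigr)\Bigr)
$$
is subharmonic. It is bounded above on the boundary by the last
estimate and (\ref{inv}), and it is at most $C|\la|^\nu$ inside. Each
half has opening $\pi/3$ and $\nu<3$, so the Phragm\'en--Lindel\"of
principle shows that the function is bounded above. Consequently there
is $c_2>0$ such that
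$$
\|\Theta_1(\la)^{-1}\|\le Ce^{-2c_2|\la|^\nu},\qquad
\la\in\Sigma,\ |\arg\la|\le\pi/4 .
$$

Let $g\in(L^2(0,T))^{2N}$ and $F=Sg$. By Lemma \ref{Ltraj} (a) we have
$F=v(T,\cdot)$ with $\widehat{g^0}=\Theta_1^{-1}\widehat g$. From
(\ref{vhat}) with $\ell=1$ we obtain, for $z\in D$ and $n\ge0$,
$$
|F^{(n)}(z)|\le
C\int_{\re s=\gamma}|\la|^ne^{-2c_2|\la|^\nu}|\widehat g(s)|\,|ds|
\le C\|g\|_{L^2(0,T)}\sup_{r>0}r^ne^{-c_2r^\nu}.
$$
Since $e^{c_2\nu r^\nu}\ge(c_2\nu r^\nu)^n/n!$, the supremum is at most
$(c_2\nu)^{-\sigma n}(n!)^\sigma$. Hence $F\in\GG^\sigma_R$ for all
$R\ge(c_2\nu)^{-\sigma}$, and Theorem \ref{Tgev} is proved.
$\blacksquare$

\section{Concluding remarks}\label{five}

\begin{itemize}
\item
We have obtained two kinds of results.
\\
(i) The exact reachable space for arbitrary bounded lower-order terms,
under a condition on the principal coefficient which is necessary and
sufficient for this description.
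\\
(ii) Two-sided inclusions for all bounded measurable coefficients, with
the optimal Gevrey order when the modulus of continuity of $h$ behaves
like a power.
\item
The exponent $1/2$ comes from (\ref{excess}). At the frequency $r^2$, a
rough medium damps a signal more than a smooth medium does. The
logarithm of the additional damping is quadratic in the oscillation of
$h$ on the scale $1/r$. A relation of the same kind, between a
logarithmic integral and the mean oscillation of a Hamiltonian, is the
subject of Bessonov and Denisov \cite{BD}. Our proof does not use their
theorem.
\item
When (\ref{H}) fails, Theorem \ref{Tgev} leaves a gap between two values
of $R$, and we do not identify the reachable space exactly. Our
argument also uses that the coefficients do not depend on time, that
the diffusion is the same for all components, and that all components
are controlled.
\end{itemize}

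\end{document}
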